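# The arithmetic Fujita bound for general Fano complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreasson and Berman conjectured that projective space has the largest height among K-semistable arithmetic Fano varieties, and verified this for diagonal hypersurfaces. We prove their inequality for the general Fano complete intersection of any dimension and multidegree, other than a quadric. A single Zariski open set of equations works for all number fields and all integral models. We also prove the inequality for every such complete intersection which becomes diagonal modulo one prime. The proofs combine an arithmetic estimate for Wronskians, sharp on projective space, with a semistability property of jets that passes from special to general fibers.

## 1. Introduction

By a theorem of Fujita [F1], a K-semistable Fano manifold of dimension $n$ has degree at most $(n+1)^n$. This paper concerns the arithmetic analog proposed in [AB1, AB2].

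Let $\mathcal X$ be an arithmetic Fano variety with generic fiber $X$. Its normalized canonical height $\hat h_{\rm can}(\mathcal X)$ is the supremum of the normalized height of $-\mathcal K_{\mathcal X}$ over all volume-normalized continuous psh metrics (Section 2.1). For projective space, with $H_n=\sum_{j\le n}1/j$,
$$\mathsf h_n:=2\hat h_{\rm can}(\mathbb P^n_{\mathbb Z})=(n+1)H_n-n+\log(\pi^n/n!).$$
In this notation the conjectured inequality reads as follows.

**Conjecture 1.1** (Andreasson–Berman). *If $X$ is K-semistable, then* $(-K_X)^n\cdot 2\hat h_{\rm can}(\mathcal X)\le (n+1)^n\,\mathsf h_n$.

It was stated over $\mathbb Z$, but makes sense over any number ring. The papers [AB1, AB2] treat canonical models of toric varieties, subject to a volume gap which has since been established in [LM, LMZ]. The paper [AB2] also treats hyperplane arrangements and certain log surfaces, and deduces the conjecture for the standard model of a diagonal hypersurface. In dimension at least two, the varieties without boundary on this list are thus toric or isomorphic over $\mathbb C$ to a Fermat hypersurface.

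### 1.1. Main results

Throughout, $X\subset\mathbb P^{n+c}$ is a smooth complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_c)$, with $d_i\ge2$. Put
$$D=\prod d_i,\qquad \chi=\sum(d_i-1),\qquad r=n+1-\chi,\qquad t=\frac r{n+1}.$$
Then $-K_X=\mathcal O(r)$. The condition $2\le\chi\le n$ says that $X$ is Fano and is neither a projective space nor a quadric. Set
$$B=\mathsf h_n+\log D+(n+1)\int_0^1(1-x^n)\log\frac{1-tx}{1-x}\,dx .$$
For fixed multidegree, $B=\mathsf h_n+O(\log n)$, while $\mathsf h_n>1.7n$. We check in the appendix that
$$(-K_X)^nB<0.95\,(n+1)^n\,\mathsf h_n\qquad\text{if }2\le\chi\le n. \tag{1.1}$$

#### 1.1.1. General complete intersections

**Theorem 1.2.** *Fix $n$ and a multidegree with $2\le\chi\le n$, and let $\epsilon>0$. There is a non-empty Zariski open subset $U$ of the space of equations such that*
$$2\hat h_{\rm can}(\mathcal X)\le B+\epsilon$$
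*for every $f\in U(\overline{\mathbb Q})$ and every integral model $\mathcal X$ of $\{f=0\}$, over any number field. In particular, Conjecture 1.1 holds, with strict inequality, for all models of the general complete intersection of this type.*

Neither the height of $f$ nor the degree of its field of definition is restricted. The proof uses the theorem of Campo, DeVleming and Duarte Guerreiro [CDG, Thm 1.3] that the general such variety is K-stable.

#### 1.1.2. Complete intersections with a diagonal reduction

Call a complete intersection *diagonal* if its equations are $\sum_ja_{ij}x_j^d=0$, where $d$ and all the $c\times c$ minors of $(a_{ij})$ are non-zero in the ground field.

**Theorem 1.3.** *Let $2\le\chi\le n$. Assume that $X$ has equations over $\overline{\mathbb Q}$ which reduce, at some prime, to those of a diagonal complete intersection. Then $X$ is K-semistable and every integral model satisfies $2\hat h_{\rm can}(\mathcal X)\le B$. In particular, Conjecture 1.1 holds for $\mathcal X$.*

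For example, this applies to the hypersurface $x_0^d+\dots+x_{n+1}^d+p\,g=0$, for $3\le d\le n+1$, any prime $p\nmid d$ and any integral form $g$ of degree $d$.

#### 1.1.3. Semistability of jets

Both theorems rest on one mechanism. Wronskians of small integral sections of $-k\mathcal K_{\mathcal X}$ are again integral and small, but their degree is less than the sum of the degrees. If the canonical height were too large, they would be smaller than average sections.

To exclude this, we take jets at $D$ points simultaneously and show that the resulting determinants cannot be better than average for any multiplicative filtration. We call this property *W-semistability* (Section 3).

**Theorem 1.4.** *A complete intersection over an algebraically closed field is W-semistable if its coefficients are algebraically independent over $\mathbb Q$, or if it specializes to a diagonal one.*

The use of semistability to bound heights goes back to Bost [Bo] and Zhang [Z2]. Our use of filtrations is modeled on the function field case [CP, XZ]. The proof of Theorem 1.4 uses cyclic covers, a familiar tool for Kähler–Einstein metrics [AGP] which is also used in [AB2].

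### 1.2. Outlook

We do not prove the full conjecture. The set $U$ comes from a compactness argument and is not explicit. Singular generic fibers and horizontal boundaries are not treated. By Proposition 4.3, the conjecture would follow for all smooth complete intersections with $2\le\chi\le n$ if they were all W-semistable. We do not know whether they are.

## 2. General setup

### 2.1. Models and heights

A *model* of $X$ is a normal flat projective scheme $\mathcal X$ over a number ring $\mathcal O_F$, with geometric generic fiber $X$, together with an effective vertical $\mathbb Q$-divisor $\mathcal D$ (possibly zero). We require $\mathcal L=-(\mathcal K_{\mathcal X/\mathcal O_F}+\mathcal D)$ to be a relatively ample $\mathbb Q$-line bundle.

A *metric* $\phi$ is a conjugation-invariant family of continuous psh metrics on $-K_X$, one for each embedding $F\to\mathbb C$. We use the additive notation of [AB2]. Thus $\mu_\phi$ is locally $e^{-\phi}$ times Lebesgue measure, and $\phi$ is *volume-normalized* if $\mu_\phi$ has mass one at each embedding. Put
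$$\hat h(\phi)=\frac{(\mathcal L,\phi)^{n+1}}{[F:\mathbb Q](n+1)(-K_X)^n},\qquad \Xi=2\hat h_{\rm can}=\sup_{\phi\text{ vol.-norm.}}2\hat h(\phi).$$
If $X$ is K-semistable then $\Xi<\infty$, and a Kähler–Einstein metric attains the supremum [AB2, §2.4].

Adding a constant $a$ to a metric adds $a$ to $2\hat h$. Hence Jensen's inequality gives, for $\phi$ volume-normalized and $\kappa>0$,
$$\int e^{\kappa(\psi-\phi)}\mu_\phi\le e^C\text{ at all embeddings}\ \Longrightarrow\ 2\hat h(\psi)\le\Xi+C/\kappa. \tag{2.1}$$

By the reduced fiber theorem [BLR], after a finite extension of $F$ the normalized base change of $\mathcal X$ has geometrically reduced fibers. It is again a model, with the conductor added to the pull-back of $\mathcal D$, and $\Xi$ does not decrease. We therefore assume that $X$ is a complete intersection over $F$ and that *$\mathcal X$ is smooth over $\mathcal O_F$ outside a subset of codimension two*.

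### 2.2. Filtrations

Let $X$ be defined over an algebraically closed field $K$, with homogeneous coordinate ring $R=\bigoplus R_k$. Here $X$ need not be Fano, and we allow $n=0$ or $c=0$.

A *filtration* is a family of functions $\lambda:R_k\to\mathbb R\cup\{\infty\}$, invariant under $K^*$, such that $\lambda(0)=\infty$ and
$$\lambda(s+s')\ge\min(\lambda(s),\lambda(s')),\qquad\lambda(ss')\ge\lambda(s)+\lambda(s'),\qquad|\lambda(s)|\le Ck\quad(0\ne s\in R_k).$$
A basis is *adapted* if the value of a vector is the least value of the basis vectors occurring in it. Any two filtrations have a common adapted basis. The sum of the values on an adapted basis is the *total value*. It bounds the corresponding sum for any other basis, and it is additive with respect to subspaces and quotients.

Adding values on tensor products of adapted bases extends $\lambda$ to $R_m^{\otimes q}$. For a subspace $V$ we write $\lambda(V)=\min_V\lambda$. Finally,
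$$S(\lambda)=\lim_{k\to\infty}\frac{\text{total value on }R_k}{k\dim R_k}.$$

The limit has the following descriptions.

* Let $n\ge1$. Fix a point and local coordinates, and let $\nu(s)\in\mathbb N^n$ be the lexicographically leading exponent of $s$. After adding a multiple of the degree, assume $\lambda\geq0$. By [BC],
$$\frac D{n!}S(\lambda)=\operatorname{vol}\operatorname{conv}\{(\nu(s)/k,y):\ k\geq1,\ 0\ne s\in R_k,\ 0\le y\le\lambda(s)/k\}. \tag{2.2}$$
* Let $n=0$, so that $R_k\cong K^D$ for $k\ge\chi$. Then $S(\lambda)$ is the mean over $x\in X$ of $\varphi(x)=\sup\{\lambda(s)/\deg s:s(x)\ne0\}$. For the upper bound, expand the determinant of an adapted basis. For the lower bound, multiply powers of $s$ by a section supported at $x$.

A filtration is *homogeneous* if $\lambda(s^q)=q\lambda(s)$. The *homogenization* $\lim_q\lambda(s^q)/q$ is a homogeneous filtration. It dominates $\lambda$ and, by the descriptions above, has the same $S$. For $n\geq1$ it is defined on all of $R$ even if $\lambda$ is only given in sufficiently divisible degrees.

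**Lemma 2.1.** *Let $n\ge1$ and let $\lambda$ be homogeneous. Let $V\subset R_m^{\otimes q}$ and $u\in R_m^{\otimes q}$. If $v(u)\ge v(V)$ for all divisorial valuations $v$ over $X^q$, then $\lambda(u)\ge\lambda(V)$.*

*Proof.* Homogeneity means that $\operatorname{gr}_\lambda R$ is reduced. Its tensor powers are then reduced, so $\lambda$ is also homogeneous on tensors.

On the normalized blow-up of the base ideal of $V$, the element $u$ is a section of the line bundle generated by $V$. Hence $u$ is integral over the algebra generated by $V$, that is, $u^p=\sum_{i\ge1}a_iu^{p-i}$ with $a_i\in V^i$. Thus $p\lambda(u)\ge i\lambda(V)+(p-i)\lambda(u)$ for some $i\ge1$. ∎

For homogeneous $\lambda$ put $\lambda_{\min}=\lambda(R_1)$ and $\rho(\lambda)=S(\lambda)-\lambda_{\min}\geq0$. By the lemma, any base point free $V\subset R_m$ has $\lambda(V)=m\lambda_{\min}$. Moreover,
$$S-\rho\le\lambda(s)/k\le S+n\rho\qquad(0\ne s\in R_k). \tag{2.3}$$
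For the upper bound, filter $R_j$ by powers of $s$. The mean exponent is asymptotic to $j/((n+1)k)$, so $S\ge\lambda_{\min}+(\lambda(s)/k-\lambda_{\min})/(n+1)$.

### 2.3. The filtration by minima

Fix a model and a metric $\phi$. For sufficiently divisible $k$, say that $\lambda^\circ_\phi(s)\ge a$ if $s$ lies in the $\overline{\mathbb Q}$-span of the sections $u\in H^0(\mathcal X,\frac kr\mathcal L)$ with $\sup\|u\|^2_\phi\le e^{-a}$ at all embeddings. This is a filtration [BC, §2]. Let $\lambda_\phi$ be its homogenization. Minkowski's second theorem and the arithmetic Hilbert–Samuel theorem [Z1] give
$$rS(\lambda_\phi)=2\hat h(\phi). \tag{2.4}$$
If $\psi\le\phi+C$, then $\lambda_\psi\le\lambda_\phi+\frac Cr\deg$.

### 2.4. Wronskians

Put $N_l=\binom{n+l}n$ and $b_l=\binom{n+l}{n+1}=lN_l/(n+1)$. The bundle of $l$-jets of $\mathcal O(k)$ has rank $N_l$. Its determinant is $\mathcal O(N_lk)\otimes K_X^{b_l}\cong\mathcal O(m)$, where
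$$m=m(k,l)=N_l(k-tl)=N_l(k-l)+\chi b_l .$$
Thus $N_l$ sections in $R_k$ have a *Wronskian* of degree $m$, given locally by divided derivatives:
$$W_l(s_1,\dots,s_{N_l})=\det\big(\partial^\alpha s_i/\alpha!\big)_{|\alpha|\le l,\ i\le N_l}.$$
Similarly, the $l$-jets of $DN_l$ sections at $D$ variable points have a determinant in $R_m^{\otimes D}$. For $k-l\geq\chi$ we denote the span of these determinants by $\mathfrak w_{k,l}$.

Laplace expansion writes each such determinant as a sum of tensor products of $D$ Wronskians. This has the following consequence. Let $s_1,\dots,s_P$ be a basis of $R_k$, and let $a_i\le ka$ be real numbers such that $\lambda(W_l(s_I))\ge\sum_{i\in I}a_i$ whenever $|I|=N_l$. Then
$$\lambda(\mathfrak w_{k,l})\ge\sum_{i=1}^Pa_i-(P-DN_l)ka. \tag{2.5}$$

## 3. Semistability of jets

In this section we prove Theorem 1.4. A *Wronskian system* is a finite product $\mathfrak p\subset R_m^{\otimes D}$ of spaces $\mathfrak w_{k,l}$ with $k-l\ge\chi$. We say that $X$ is *W-semistable* if
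$$\lambda(\mathfrak p)\le Dm\,S(\lambda) \tag{3.1}$$
for every Wronskian system and every filtration. In particular, $\mathfrak p\ne0$. It suffices to test homogeneous filtrations.

**Lemma 3.1.** *If $c=0$ or $n=0$, then $X$ is W-semistable.*

*Proof.* If $c=0$ and $n\geq1$, then $D=1$ and $\mathfrak p$ is base point free, so $\lambda(\mathfrak p)=m\lambda_{\min}$.

If $X=\{x_1,\dots,x_D\}$, some element of $\mathfrak p$ is non-zero at $(x_1,\dots,x_D)$. So is one of the terms in its expansion in an adapted basis. Hence $\lambda(\mathfrak p)\le m\sum\varphi(x_j)=DmS$. ∎

**Lemma 3.2.** *Let $n\ge1$. Suppose that the equations of $X$ have coefficients in a valuation ring $\mathcal O\subset K$ and reduce to those of a W-semistable complete intersection $X_0$. Then $X$ is W-semistable.*

*Proof.* The coordinate ring over $\mathcal O$ is free in each degree, and it has an $\mathcal O$-basis adapted to $\lambda$. Giving the reduced basis the same values defines a filtration $\lambda_0$ on $X_0$ with the same $S$. Reduction does not decrease the value of a tensor, and Wronskians commute with reduction. Hence $\lambda(\mathfrak p)\le\lambda_0(\mathfrak p_0)\le DmS(\lambda)$. ∎

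The next lemma is a version of Kempf's principle that instability can be tested equivariantly. The convexity of the set of multiplicative filtrations appears in [BLXZ].

**Lemma 3.3.** *Let a finite group $G$ act on the graded ring $R$. For any $\lambda$ and $\mathfrak p$ there is a $G$-invariant homogeneous filtration $\bar\lambda$ with $S(\bar\lambda)=S(\lambda)$ and $\bar\lambda(\mathfrak p)\ge\lambda(\mathfrak p)$.*

*Proof.* The $\mathbb R$-filtrations of the vector space $R_k$ form a complete CAT(0) space, the cone over the Tits building [BH, II.10A]. Its geodesics interpolate the values linearly in a common adapted basis.

In each degree take the barycenter of the $G$-orbit of $\lambda$. For finitely many degrees this is also the barycenter in the product space. It therefore lies in every closed convex subset of the product which contains the orbit.

Consider the following conditions: multiplicativity in given degrees, the bound $|\lambda|\le Ck$, a prescribed total value, and a lower bound for the value of $\mathfrak p$. Each is closed. Each is convex, since in common adapted bases it is a system of linear inequalities on the values. As $\mathfrak p$ is $G$-invariant, the barycenter inherits all these conditions from $\lambda$. Now homogenize. ∎

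**Proposition 3.4.** *Let $n\ge1$ and let $d=d_1$ be invertible in $K$. Suppose that*
$$X=\{f_1+w^d=f_2=\dots=f_c=0\},$$
*where the $f_i$ do not involve the last variable $w$. Assume that*
$$Y=\{f_2=\dots=f_c=0\}\quad\text{and}\quad Z=\{f_1=\dots=f_c=0\}$$
*are smooth and W-semistable complete intersections in $\mathbb P^{n+c-1}$. Then $X$ is W-semistable.*

*Proof.* The variety $X$ is a $\mu_d$-cover of $Y$, and $Z$ is its section $\{w=0\}$. Fix $\mathfrak p\subset R_m^{\otimes D}$. By Lemma 3.3 we may assume that $\lambda$ is homogeneous and $\mu_d$-invariant. Write $S=S(\lambda)$, and let $S_Z$ be the invariant $S$ of the quotient filtration on $R/(w)$.

*Step 1: Restriction to $Z$.* Take the $D$ points on $Z$ and use $w$ as a local coordinate. Choose as columns sections of the form $w^is$ with $0\le i\le l$, taking $D\binom{n-1+l-i}{n-1}$ of them for each $i$. The jet matrix is block triangular, and its diagonal blocks are jet matrices on $Z$.

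So the restriction of $\mathfrak w_{k,l}$ to $Z^D$ contains $\prod_{i=0}^l\mathfrak w^Z_{k-i,l-i}$. Restriction does not decrease values. Hence
$$\lambda(\mathfrak p)\le Dm\,S_Z. \tag{3.2}$$

*Step 2: Restriction to orbits.* For rational $\theta\ge0$, let $\lambda_\theta$ be the homogeneous filtration given in divisible degrees by $\lambda_\theta(s)=\lambda(s\,w^{\theta\deg s})$. Put $\sigma(\theta)=S(\lambda_\theta)$.

Pull back along
$$X^{D/d}\to X^D,\qquad(x_j)_j\mapsto(\zeta x_j)_{j,\ \zeta\in\mu_d}.$$
This gives a map $R_m^{\otimes D}\to R_{dm}^{\otimes D/d}$. It does not decrease values, because $\lambda$ is invariant and multiplicative.

Where $w\ne0$, use local coordinates from $Y$. Choose as columns sections $w^is$ with $s\in R^Y_{k-i}$ and $0\le i<d$, taking $DN_l/d$ of them for each $i$. A Fourier transform over $\mu_d$ makes the jet matrix block diagonal, and $w^i$ factors out of the $i$-th block.

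The ramification divisor is $(d-1)Z$. Hence the image of $\mathfrak w_{k,l}$ contains $\prod_{i<d}\mathfrak w^Y_{k-i,l}$, multiplied in each tensor factor by the same power of $w$. Here $k-i-l\ge\chi-(d-1)=\chi_Y$.

Thus the image of $\mathfrak p$ contains $(w^a)^{\otimes D/d}\mathfrak p^Y$, for a Wronskian system $\mathfrak p^Y$ on $Y$ of degree $m_Y=dm-a>0$. With $\theta=a/m_Y$, the hypothesis on $Y$ gives
$$\lambda(\mathfrak p)\le\lambda_\theta(\mathfrak p^Y)\le\frac Ddm_Y\,S(\lambda_\theta|_{R^Y})\le Dm\,\frac{\sigma(\theta)}{1+\theta}. \tag{3.3}$$
The last inequality uses $R=\bigoplus_{i<d}w^iR^Y$.

*Step 3: Comparison.* If $S_Z\le S$ we are done by (3.2), so assume $S_Z>S$.

For small rational $q>0$, filter $R_k$ by $w^iR_{k-i}$ for $i\le qk$. The induced filtration on the $i$-th subquotient is at least the quotient filtration of $Z$ plus $i\lambda(w)$. Adding total values and letting $k\to\infty$ gives
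$$S\ge\big(1-(1-q)^n\big)(S_Z-Cq)+(1-q)^n\frac{\sigma(\theta)}{1+\theta},\qquad\theta=\frac q{1-q}.$$
Hence $\sigma(\theta)<(1+\theta)S$ for all small $\theta>0$.

By multiplicativity, $\theta\mapsto\lambda_\theta(s)$ is concave. Evaluating on a basis adapted to two of these filtrations shows that $\sigma$ is concave. Since $\sigma(0)=S$, it follows that $\sigma(\theta)\le(1+\theta)S$ for all $\theta\geq0$. Now (3.3) gives (3.1). ∎

### 3.1. Conclusion of the proof of Theorem 1.4

We use induction on $n+c$, starting from Lemma 3.1.

For a diagonal complete intersection, row operations remove the last variable from all equations but the first. Then $Y$ and $Z$ are diagonal and Proposition 3.4 applies. Lemma 3.2 extends the conclusion to every $X$ which specializes to a diagonal one.

Now let the coefficients be algebraically independent. Choose a valuation ring of $K$ which specializes the coefficient of $w^{d_1}$ in the first equation to $1$ and all other coefficients of monomials containing $w$ to $0$, keeping the remaining coefficients algebraically independent. The special fiber is W-semistable by induction and Proposition 3.4. Hence so is $X$, by Lemma 3.2. ∎

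## 4. Wronskians and heights

From now on $2\le\chi\le n$. For $0<\tau\le1$ put
$$B(\tau)=\log\frac{\pi^nD}{n!}+nH_{n+1}-n\log\tau+(n+1)\int_0^1(1-x^n)\log(1-t\tau x)\,dx .$$
Since $(n+1)\int_0^1(1-x^n)\log(1-x)\,dx=H_{n+1}-n-1$, we have $B(1)=B$. We abbreviate $N=N_l$ and $b=b_l$.

The archimedean input is a higher dimensional form of the Plücker formulas for associated curves.

**Lemma 4.1.** *Let $X$ be defined over $\mathbb C$, let $s=(s_1,\dots,s_P)$ be a basis of $R_k$, and put $Q_j=\sum_{|I|=N_j}|W_j(s_I)|^2$. If $l\le k$, $l\to\infty$ and $l/k\to\tau>0$, then, uniformly in the basis,*
$$\int_X\big(Q_l/Q_0^N\big)^{1/b}\le e^{B(\tau)+o(1)}.$$

*Proof.* The integrand is a volume form. The $Q_j$ do not vanish, since $\mathcal O(k)$ separates $k$-jets.

Fix local coordinates and order multi-indices by degree, then lexicographically. Let $q_\alpha$ be the squared distance in $\mathbb C^P$ from $v_\alpha=\partial^\alpha s/\alpha!$ to the span of the preceding vectors. Then $Q_j=\prod_{|\alpha|\le j}q_\alpha$.

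Let $E_j$ be the span of the $v_\alpha$ with $|\alpha|\le j$. The number $\partial_i\bar\partial_i\log Q_j$ is the squared Hilbert–Schmidt norm of $\partial_i:E_j\to\mathbb C^P/E_j$. We have $\partial_iv_\alpha=(\alpha_i+1)v_{\alpha+e_i}$, and adding $e_i$ preserves the order. Computing in the Gram–Schmidt frame gives, for $j<l$,
$$\partial_i\bar\partial_i\log Q_j\ge\sum_{|\alpha|=j}(\alpha_i+1)^2\frac{q_{\alpha+e_i}}{q_\alpha}=\sum_{|\alpha|=j}(\alpha_i+1)\frac{(\alpha+e_i)!\,q_{\alpha+e_i}}{\alpha!\,q_\alpha}.$$

Let $A_j$ be the mean of $\log(\alpha!\,q_\alpha)$ over $|\alpha|=j$. Let $\omega_j$ be the complex Hessian of $\log Q_j$ divided by $m(k,j)$. The weights $\alpha_i+1$ on the pairs $(\alpha,i)$ have sum $nN_j$. They give each $\alpha$ the total weight $n+j$, and each multi-index of degree $j+1$ the total weight $j+1$. Summing over $i$ and using the arithmetic–geometric mean inequality, we get
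$$A_{j+1}-A_j\le\log(k-tj)+\log(\operatorname{tr}\omega_j/n).$$

Multiply by $N-N_j$ and sum over $j<l$. These factors add up to $nb$. With $\omega=\frac1{nb}\sum(N-N_j)\omega_j$, concavity of the logarithm gives
$$\log Q_l+\sum_{|\alpha|\le l}\log\alpha!\le N\log Q_0+\sum_{j<l}(N-N_j)\log(k-tj)+nb\log(\operatorname{tr}\omega/n).$$

Unimodular linear changes of coordinates preserve $Q_l$ and $Q_0$. Minimizing over them at a given point, we may replace $(\operatorname{tr}\omega/n)^n$ by $\det\omega$. Since $\omega$ is the Hessian of a smooth psh metric on $\mathcal O(1)$, we have $\int\det\omega=\pi^nD/n!$.

Finally, Riemann sums and Stirling's formula give
$$\frac1b\sum_{j<l}(N-N_j)\log(k-tj)=n\log k+(n+1)\int_0^1(1-x^n)\log(1-t\tau x)\,dx+o(1),$$
$$\frac1b\sum_{|\alpha|\le l}\log\alpha!=n(\log l-H_{n+1})+o(1).$$
The second formula uses that $x_1\log x_1-x_1$ has mean $-H_{n+1}/(n+1)$ on the unit simplex. ∎

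**Proposition 4.2.** *Fix a model and a volume-normalized metric $\phi$. Write $S=S(\lambda_\phi)$ and $\rho=\rho(\lambda_\phi)$. Let $(k,l)$ be as in Lemma 4.1, with $k$ sufficiently divisible, and put*
$$m=m(k,l),\qquad\kappa=\frac m{rb}=\frac k{tl}-1\geq\frac{\chi}{r}.$$
*There are metrics $\psi=\psi_{k,l}$ with the following properties.*

1. *At every embedding, $\int e^{\kappa(\psi-\phi)}\mu_\phi\le e^{B(\tau)+o(1)}$.*
2. *For all $u_1,\dots,u_N\in R_k$, we have $\lambda_\psi(W_l(u_1,\dots,u_N))\ge\sum\lambda^\circ_\phi(u_i)$.*
3. *If $k-l\ge\chi$, then*
$$\frac{\lambda_\psi(\mathfrak w_{k,l})}{Dm}\ge\Big(1+\frac1\kappa\Big)\big(S-(\tau^{-n}-1)n\rho\big)-o(1).$$

*Proof.* Choose integral sections $s_1,\dots,s_P$ forming a basis adapted to $\lambda^\circ_\phi$, with values $a_i$ and $\sup\|s_i\|_\phi^2\le e^{-a_i}$. Form the $Q_j$ from the basis $e^{a_i/2}s_i$, and set $\psi=\frac rm\log Q_l$.

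We have $Q_0\le Pe^{k\phi/r}$ and $Nk=rb(1+\kappa)$. Therefore
$$e^{\kappa(\psi-\phi)}\mu_\phi\le P^{N/b}\big(Q_l/Q_0^N\big)^{1/b}.$$
Since $P^{N/b}\to1$, Lemma 4.1 gives (1).

On the smooth locus of $\mathcal X/\mathcal O_F$ the sheaf of $l$-jets is locally free. There $W_l(s_I)$ is a regular section of
$$\tfrac{Nk}r\mathcal L+b\mathcal K_{\mathcal X/\mathcal O_F}=\tfrac mr\mathcal L-b\mathcal D.$$
As $\mathcal D$ is effective and $\mathcal X$ is normal, a power of $W_l(s_I)$ is an integral section of the corresponding multiple of $\mathcal L$. By the definition of $\psi$, we have $\|W_l(s_I)\|^2_\psi\le\exp(-\sum_Ia_i)$. This proves (2) for basis vectors, and multilinearity gives the general case.

For (3), apply (2.5) with $a=S+n\rho$, as allowed by (2.3). Then use $\sum a_i=kP(S+o(1))$, $P/(DN)\to\tau^{-n}$ and $Nk/m=1+1/\kappa$. ∎

**Proposition 4.3.** *Let $X$ be defined over $\overline{\mathbb Q}$, and suppose that $X_{\mathbb C}$ is W-semistable. Then $X$ is K-semistable and every model has $\Xi\le B$.*

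*Proof.* Throughout we take $l=k-\chi$ and let $k\to\infty$.

Let $E$ be a prime divisor over $X_{\mathbb C}$ with log discrepancy $A$. Compute a Wronskian in coordinates where $E=\{z_1=0\}$. Each term contains $b$ derivatives in $z_1$, and the Jacobian of the map to $X$ vanishes to order $A-1$. Hence
$$\operatorname{ord}_EW_l(s_I)\ge\sum_I\operatorname{ord}_Es_i-bA.$$
So the filtration $\lambda=\operatorname{ord}_E-\frac Ar\deg$ satisfies $\lambda(W_l(s_I))\ge\sum_I\lambda(s_i)$. By (2.5) and (3.1), $S(\lambda)\le(1-t)S(\lambda)$. This says $rS(\operatorname{ord}_E)\le A$, which is the Fujita–Li criterion for K-semistability [F2, Li]. In particular, $\Xi<\infty$.

Now let $\phi$ be volume-normalized and take $\psi$ from Proposition 4.2. Here $\kappa\to\chi/r>0$. Combining part (3) with (3.1) and (2.4), and then part (1) with (2.1), we obtain
$$(1+\kappa)\,2\hat h(\phi)\le\kappa\cdot2\hat h(\psi)+o(1)\le\kappa\,\Xi+B+o(1).$$
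Let $k\to\infty$, take the supremum over $\phi$, and cancel the finite term $\frac\chi r\Xi$. ∎

### 4.1. Conclusion of the proof of Theorem 1.3

Extend the given valuation of $\overline{\mathbb Q}$ to $\mathbb C$. By Theorem 1.4, $X_{\mathbb C}$ is W-semistable. The theorem now follows from Proposition 4.3 and (1.1). ∎

## 5. General complete intersections

Theorem 1.4 applies to the generic complete intersection, which is not defined over a number field. To deduce Theorem 1.2 we will take a limit of hypothetical counterexamples. The first lemma moves the relevant inequality down to a fixed degree. The second controls the case where the filtrations become unbounded.

### 5.1. Preparations for the proof of Theorem 1.2

The first lemma uses subadditivity of leading coefficients, as in [WN].

**Lemma 5.1.** *Let $k-l\ge\chi$ and $M\ge1$. For every homogeneous filtration,*
$$M^{n+1}\lambda(\mathfrak w_{k,l})\ge\lambda(\mathfrak w_{Mk,Ml})+D\big(M^{n+1}m(k,l)-m(Mk,Ml)\big)\lambda_{\min}.$$

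*Proof.* The integer $m'=M^{n+1}m(k,l)-m(Mk,Ml)$ is non-negative, since $N_{Ml}\le M^nN_l$. We apply Lemma 2.1 to $u^{M^{n+1}}$, for $u\in\mathfrak w_{k,l}$, and to $V=\mathfrak w_{Mk,Ml}\cdot R_{m'}^{\otimes D}$. It therefore suffices to show that
$$v(\mathfrak w_{Mk,Ml})\le M^{n+1}v(\mathfrak w_{k,l})$$
for each divisorial valuation $v$ over $X^D$.

The projections define points $x_1,\dots,x_D\in X(\mathcal O_v)$. In local coordinates and frames, $v(\mathfrak w_{k,l})$ is the length of the cokernel of the jet map
$$R_k\otimes\mathcal O_v\to\bigoplus_{j=1}^D\mathcal O_v[z]/(z)^{l+1}.$$
Order the coefficients $(j,\alpha)$ first by $j$, and then as in Lemma 4.1. Let $c_{k,l}(j,\alpha)$ be the least valuation of the $(j,\alpha)$-coefficient of an element whose earlier coefficients vanish. The length is $\sum c_{k,l}(j,\alpha)$. Multiplying elements gives
$$c_{Mk,Ml}\Big(j,\sum_{i=0}^{M-1}\alpha^{(i)}\Big)\le\sum_{i=0}^{M-1}c_{k,l}(j,\alpha^{(i)}).$$

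Given $|\beta|\le Ml$, define $\alpha^{(i)}$ by its partial sums:
$$\alpha_1^{(i)}+\dots+\alpha_p^{(i)}=\Big\lfloor\frac{\beta_1+\dots+\beta_p+i}M\Big\rfloor .$$
Then $|\alpha^{(i)}|\le l$ and $\sum_i\alpha^{(i)}=\beta$. For each $i$, the map $\beta\mapsto\alpha^{(i)}$ has fibers of size at most $M^n$. Summing over $(j,\beta)$ proves the claim. ∎

Let $\delta(X)$ be the stability threshold, so that K-stability is equivalent to $\delta(X)>1$ [LXZ]. The next lemma is an analog, for abstract filtrations, of the nefness threshold of Codogni and Patakfalvi [CP]. A condition on Jacobians replaces the semipositivity of direct images.

**Lemma 5.2.** *Let $X$ be defined over $\mathbb C$, with $\delta=\delta(X)>1$. Let $\lambda$ be a homogeneous filtration such that*
$$\lambda(W_1(u_0,\dots,u_n))\ge\sum\lambda(u_i)\qquad\text{for all }k\geq1\text{ and all }u_i\in R_k. \tag{5.1}$$
*Then $S(\lambda)\le(1-1/\delta)\lambda_{\min}$.*

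*Proof.* *Step 1: There is a point $x\in X$ such that, for all non-zero $u\in R_k$,*
$$\lambda(u)\le\lambda_{\min}\,(k-r\operatorname{mult}_xu). \tag{5.2}$$
By Lemma 2.1, the sections with $\lambda(u)>\lambda_{\min}\deg u$ have a common zero $x$. This gives (5.2) when the multiplicity is zero.

If $\operatorname{mult}_xu\ge1$, a suitable Jacobian of $u$ with $n$ other sections of degree $k$ has multiplicity one less. Its degree is $(n+1)k-r$, and its value is at least $\lambda(u)+nk\lambda_{\min}$. Thus (5.2) follows by induction.

*Step 2: A concave function.* Fix $1<\delta'<\delta$ and $S'<S(\lambda)$. Let $s$ be the product of an adapted basis of $R_j$, with $j$ large and divisible by $r$, and put $\gamma=\delta'r/\deg s$. Then $\lambda(s)\ge S'\deg s$. The infimum of the log canonical thresholds of basis type divisors converges to $\delta$ [BJ]. Hence $(X,\gamma\operatorname{div}s)$ is log canonical.

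Take a log resolution $\pi:\tilde X\to X$ by blow-ups. Let $E=\sum E_i$ be the union of the exceptional divisors and the components of $\pi^*\operatorname{div}s$, and let $A_i$ be the log discrepancy of $E_i$ over $X$. For $\xi=ke_0+\sum p_ie_i$ put
$$L_\xi=\pi^*\mathcal O(k)-\sum p_iE_i.$$
The conditions that $p_i>0$ and that $L_\xi$ be ample define a non-empty open convex cone $\mathcal C$.

For integral $\xi\in\mathcal C$ with $L_\xi$ base point free, let $g(\xi)$ be the value of $\lambda$ on the subspace $H^0(L_\xi)\subset R_k$. By Lemma 2.1, any subspace which generates $L_\xi$ has this same value. Hence $g$ is superadditive and homogeneous. It extends to a concave function on $\mathcal C$.

Let $\ell$ be the differential of $g$ at a point $\xi_0$ of differentiability. Increasing $p_i$ shrinks the space of sections, so $\ell(e_i)\ge0$ for $i\geq1$. Multiplication by $s$ gives
$$\ell(\xi_s)\ge\lambda(s),\qquad\text{where }\xi_s=(\deg s)e_0+\sum(\operatorname{ord}_{E_i}s)e_i.$$

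*Step 3: We have $\ell(\xi_K)\le0$, where $\xi_K=re_0+\sum A_ie_i$.* Note that $L_{\xi_K}=-(K_{\tilde X}+E)$.

Let $\xi$ be integral and at bounded distance from $T\xi_0$, with $T\to\infty$. By homogeneity, $g=\ell+o(1)$ at bounded distance from $T\xi_0$ and from $(n+1)T\xi_0$. All the bundles used below are very ample for large $T$.

Given $y\in\tilde X$, put $I=\{i:y\in E_i\}$ and $\xi'=\xi+\sum_{j\notin I}e_j$, where $j\geq1$. Choose sections as follows:

* $u_0$ generates $L_{\xi'}$ at $y$;
* for each $i\in I$, one section generates $L_{\xi'+e_i}$ at $y$;
* $n-|I|$ further sections of $L_{\xi'}$ are chosen so that the quotients of the last $n$ sections by $u_0$ are local coordinates at $y$.

Their Jacobian generates at $y$ the bundle
$$(n+1)L_\xi+K_{\tilde X}=L_\zeta,\qquad\zeta=(n+1)\xi-\xi_K+\sum_{i\geq1}e_i.$$
By (5.1), its value is at least
$$(n+1)\ell(\xi')+\sum_{i\in I}\ell(e_i)-o(1)\ge(n+1)\ell(\xi)+\sum_{i\geq1}\ell(e_i)-o(1).$$
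As $y$ varies, these Jacobians generate $L_\zeta$. So the same lower bound holds for $g(\zeta)=\ell(\zeta)+o(1)$. This proves $\ell(\xi_K)\le0$.

*Step 4: Conclusion.* Log canonicity means that
$$\gamma\xi_s=\xi_K+(\delta'-1)re_0-\sum a_ie_i\qquad\text{with }a_i\ge0.$$
Applying $\ell$ gives $\ell(e_0)\ge\vartheta:=\delta'S'/(\delta'-1)$. This holds almost everywhere in $\mathcal C$, so $g(\xi+Te_0)\ge g(\xi)+T\vartheta$ for all $T>0$.

Fix a very ample $L_\xi$ with $\xi\in\mathcal C$, a non-zero $u\in H^0(L_\xi)$, and a linear form $z$ with $z(x)\ne0$. By (5.2),
$$g(\xi)+T\vartheta\le\lambda(uz^T)\le T\lambda_{\min}+O(1).$$
Hence $\vartheta\le\lambda_{\min}$. Let $\delta'\to\delta$ and $S'\to S(\lambda)$. ∎

Suppose now that $\phi$ is the volume-normalized Kähler–Einstein metric at every embedding. Myers' theorem and the lower bound for the Green function [BM, §3] give a constant $\Gamma=\Gamma(n)$ such that $\sup(\psi-\phi)\le\int(\psi-\phi)\mu_\phi+\Gamma$ for all psh $\psi$. By Jensen's inequality, the metrics of Proposition 4.2 then satisfy, for large $k$,
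$$\psi\le\phi+\Gamma+(B(\tau)+1)/\kappa. \tag{5.3}$$

**Lemma 5.3.** *For such $\phi$ and all $u_0,\dots,u_n\in R_q$,*
$$\lambda_\phi(W_1(u_0,\dots,u_n))\ge\sum\lambda_\phi(u_i)-C_q,$$
*where $C_q$ depends only on $q$, $n$ and the multidegree.*

*Proof.* We may assume that $W_1(u)\neq0$. Computing in the coordinates $u_i/u_0$ shows that the monomials $u^\alpha$ of degree $l$ have Wronskian $\pm W_1(u)^b$. Each $u_i$ occurs in these monomials with total exponent $b$. By the definition of the homogenization,
$$\lambda^\circ_\phi(u^\alpha)\ge\sum\alpha_i\lambda_\phi(u_i)-o(l),$$
uniformly in $\alpha$.

Apply Proposition 4.2(2) and (5.3) with $k=ql$. Then divide by $b$, noting that $m/b=(n+1)q-r$, and let $l\to\infty$. ∎

### 5.2. Conclusion of the proof of Theorem 1.2

Suppose that the equations admitting a model with $\Xi>B+\epsilon$ are Zariski dense. The K-stable locus is open [BLX] and non-empty [CDG]. We may therefore choose K-stable counterexamples $X_j$, $j\in\mathbb N$, whose equations eventually leave every proper subvariety defined over $\overline{\mathbb Q}$.

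Let $\phi_j$ be the volume-normalized Kähler–Einstein metric of $X_j$ [CDS], so that $2\hat h(\phi_j)=\Xi_j>B+\epsilon$. Put $\rho_j=\rho(\lambda_{\phi_j})$.

*Step 1: An inequality in a fixed degree.* Fix a large $k_0$, and put
$$l_0=k_0-\chi,\qquad\tau=l_0/k_0,\qquad m_0=m(k_0,l_0).$$
Below, $C$ is independent of $j$ and $k_0$. The symbol $\eta(k_0)$ denotes quantities which are independent of $j$ and tend to zero as $k_0\to\infty$.

For each $j$, apply Proposition 4.2 with $(k,l)=(Mk_0,Ml_0)$, where $M=M(j,k_0)$ is large and divisible. The number $\kappa=1/(t\tau)-1$ does not depend on $j$. Set
$$\psi_j'=\max(\psi,\phi_j-C_0).$$
Take $C_0$ and $k_0$ so large that $\int e^{\kappa(\psi'_j-\phi_j)}\mu_{\phi_j}\le e^{B+\epsilon/2}$. By (2.1) and (5.3),
$$2\hat h(\psi_j')\le\Xi_j+\frac{B+\epsilon/2}\kappa,\qquad|\psi'_j-\phi_j|\le C.$$

Normalize the filtration of $\psi'_j$ by putting $\lambda_j=\lambda_{\psi'_j}-S(\lambda_{\psi'_j})\deg$. Then
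$$S(\lambda_j)=0,\qquad|(\lambda_j)_{\min}+\rho_j|\le C.$$
Since $\psi'_j\ge\psi$, Proposition 4.2(3) gives
$$\frac{\lambda_j(\mathfrak w_{k,l})}{Dm(k,l)}\ge\frac{\Xi_j-B-\epsilon/2}{r\kappa}-\eta(k_0)(\rho_j+1).$$

As $k_0\to\infty$, we have $r\kappa\to\chi$, and $m(k,l)/(M^{n+1}m_0)\to1$ uniformly in $M$. Lemma 5.1 therefore yields
$$\frac{\lambda_j(\mathfrak w_{k_0,l_0})}{Dm_0}\ge\frac\epsilon{2\chi}-\eta(k_0)(\rho_j+1). \tag{5.4}$$

*Step 2: Passage to the limit.* Fix a non-principal ultrafilter on $\mathbb N$, and take all limits along it. The ultrapower of $\overline{\mathbb Q}$ is a field $K\cong\mathbb C$. The $X_j$ define a complete intersection $X_\infty$ over $K$ with algebraically independent coefficients. It is W-semistable by Theorem 1.4, and $\delta=\delta(X_\infty)>1$.

Put $\rho=\lim\rho_j\in[0,\infty]$. Neither $\delta$ nor $\rho$ depends on $k_0$.

An element $s\in R_k(X_\infty)$ is represented by a sequence $s_j\in R_k(X_j)$. By (2.3), the formula
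$$\lambda_\infty(s)=\lim\frac{\lambda_j(s_j)}{\rho_j+1}$$
defines a homogeneous filtration. A sequence of adapted bases gives an adapted basis, so the same formula holds for tensors. Hence (3.1) and (5.4) give
$$S(\lambda_\infty)\ge\frac\epsilon{2\chi(\rho+1)}-\eta(k_0). \tag{5.5}$$

On the other hand, $S(\lambda_\infty)\le0$. Indeed, after a common shift of the normalized filtrations, the volume in (2.2) is approximated from below using finitely many sections. A point and linear local coordinates on $X_\infty$ are represented by such data on the $X_j$. For almost all $j$, the representatives of the chosen sections have the same leading exponents and nearly the same normalized values. Therefore
$$S(\lambda_\infty)\le\lim\frac{S(\lambda_j)}{\rho_j+1}=0.$$

*Step 3: The contradiction.* If $\rho<\infty$, then (5.5) contradicts $S(\lambda_\infty)\le0$ for large $k_0$.

Suppose that $\rho=\infty$. Then $(\lambda_\infty)_{\min}=-1$. By Lemma 5.3 and the bound on $\psi_j'-\phi_j$, the filtrations $\lambda_{\psi_j'}$ satisfy (5.1) in each degree, up to an error independent of $j$. Passing to $\lambda_j$ improves this inequality by $rS(\lambda_{\psi'_j})\ge\Xi_j-C\geq B-C$.

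After division by $\rho_j+1$ the errors tend to zero, so $\lambda_\infty$ satisfies (5.1) exactly. Lemma 5.2 gives $S(\lambda_\infty)\le-(1-1/\delta)$. This contradicts (5.5) as soon as $\eta(k_0)<1-1/\delta$.

Thus the counterexamples lie in a proper closed subset, which proves the bound. For small $\epsilon$, the last assertion of the theorem follows from (1.1). ∎

## 6. Appendix

We prove (1.1). Put $\mathsf h_0=0$. Since $H_n-\log n$ exceeds Euler's constant,
$$\mathsf h_n-\mathsf h_{n-1}=H_n-\log n+\log\pi>1.7,$$
so $\mathsf h_n>1.7n$.

Next, $D\le2^\chi$. We also have $n\log\frac{n+1}{n-1}>2$, and the function $-x^{-1}\log(1-x)$ is increasing. Hence $t^n\le e^{-\chi}$ for $\chi\ge2$, and
$$\frac{(-K_X)^n}{(n+1)^n}=Dt^n\le(2/e)^\chi .$$

The last term of $B$ is at most its value at $t=0$, which is $n+1-H_{n+1}\le n-\frac56$. Therefore
$$\frac{(-K_X)^nB}{(n+1)^n\mathsf h_n}\le\Big(\frac2e\Big)^\chi\Big(1+\frac{\chi\log2+n-5/6}{1.7n}\Big).$$
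For $\chi=2$ the right-hand side is less than $0.542\cdot1.751<0.95$. For $3\le\chi\le n$ it is less than $0.4\cdot2$. This proves (1.1).

Finally, dropping the factor $1-x^n$ bounds the last term of $B$ by $\frac\chi t\log\frac{n+1}\chi$. This gives $B=\mathsf h_n+O(\log n)$ for fixed multidegree.

## References

[AB1] R. Andreasson, R. J. Berman, *Sharp bounds on the height of K-semistable Fano varieties I, the toric case*, arXiv:2205.00730.

[AB2] R. Andreasson, R. J. Berman, *Sharp bounds on the height of K-semistable Fano varieties II, the log case*, arXiv:2312.05064.

[AGP] C. Arezzo, A. Ghigi, G. P. Pirola, *Symmetries, quotients and Kähler–Einstein metrics*, J. Reine Angew. Math. 591 (2006).

[BM] S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. 10 (1987).

[BJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

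[BLX] H. Blum, Y. Liu, C. Xu, *Openness of K-semistability for Fano varieties*, Duke Math. J. 171 (2022).

[BLXZ] H. Blum, Y. Liu, C. Xu, Z. Zhuang, *The existence of the Kähler–Ricci soliton degeneration*, Forum Math. Pi 11 (2023).

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Formal and rigid geometry IV. The reduced fibre theorem*, Invent. Math. 119 (1995).

[Bo] J.-B. Bost, *Semi-stability and heights of cycles*, Invent. Math. 118 (1994).

[BC] S. Boucksom, H. Chen, *Okounkov bodies of filtered linear series*, Compos. Math. 147 (2011).

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[CDG] L. Campo, K. DeVleming, T. Duarte Guerreiro, *K-stability of complete intersections*, arXiv:2608.09293.

[CDS] X. Chen, S. Donaldson, S. Sun, *Kähler–Einstein metrics on Fano manifolds I–III*, J. Amer. Math. Soc. 28 (2015).

[CP] G. Codogni, Zs. Patakfalvi, *Positivity of the CM line bundle for families of K-stable klt Fano varieties*, Invent. Math. 223 (2021).

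[F1] K. Fujita, *Optimal bounds for the volumes of Kähler–Einstein Fano manifolds*, Amer. J. Math. 140 (2018).

[F2] K. Fujita, *A valuative criterion for uniform K-stability of $\mathbb Q$-Fano varieties*, J. Reine Angew. Math. 751 (2019).

[Li] C. Li, *K-semistability is equivariant volume minimization*, Duke Math. J. 166 (2017).

[LM] C. Li, M. Miao, *On the volume of K-semistable Fano manifolds*, arXiv:2506.17420.

[LMZ] C. Li, M. Miao, K. Zhang, *The sharp volume gap for Kähler manifolds with positive Ricci curvature*, arXiv:2608.08193.

[LXZ] Y. Liu, C. Xu, Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).

[WN] D. Witt Nyström, *Transforming metrics on a line bundle to the Okounkov body*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[XZ] C. Xu, Z. Zhuang, *On positivity of the CM line bundle on K-moduli spaces*, Ann. of Math. 192 (2020).

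[Z1] S.-W. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995).

[Z2] S.-W. Zhang, *Heights and reductions of semi-stable varieties*, Compos. Math. 104 (1996).
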